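# Tight Trade-offs for Fault-Tolerant Near-Additive Spanners

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the cost of making near-additive spanners vertex fault-tolerant (VFT). The only general construction of $f$-VFT $(\alpha,\beta)$-spanners has been random sampling, whose size overhead is exponential. Parter, Popova and Tzalik recently obtained polynomial overhead for large $\alpha$ and left $\alpha=1+\epsilon$ open. We show that this case is governed by the ratio $f/\beta$. Put $\gamma_j=1/(2^j-1)$, and fix $\gamma_{j+1}<\gamma<\gamma_j$ and small $\epsilon,\delta>0$.

- For every $f$ and every $\beta$ above a constant, each $n$-vertex graph has an $f$-VFT $(1+\epsilon,\beta)$-spanner with $O\big((1+f/\beta)^{O(\epsilon^{-j})}(n^{1+\gamma}+fn^{1+\delta})\big)$ edges. In particular, $\beta=O(f)$ removes the overhead.
- The exponent $\epsilon^{-j}$ is optimal up to a constant factor. With $n^{1+\gamma}$ edges, and for $f$ up to a fixed power of $n$, the best additive term is $O(1)+f/n^{\Theta(\epsilon^j)}$. For constant $\beta$, the exponent given by sampling is optimal.
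- This barrier is specific to subgraphs. Near-additive VFT *emulators* exist with overhead linear in $f$ and with $\beta$ independent of $f$.

The main technical contribution is *fault dilution*, a polynomial-time reduction that applies to any $(\alpha,\beta)$-spanner construction. It pays the sampling overhead for only $\phi$ faults, yet tolerates $f\gg\phi$ faults, with an additive error proportional to $f/\phi$.

## 1 Introduction

All graphs are undirected and unweighted. A subgraph $H\subseteq G$ is an $(\alpha,\beta)$-*spanner* if $\mathrm{dist}_H(u,v)\le\alpha\,\mathrm{dist}_G(u,v)+\beta$ for all $u,v$. The *near-additive* case $\alpha=1+\epsilon$ was introduced by Elkin and Peleg [EP04], and it is settled for fixed sparsity. Throughout, let
$$\gamma_j=\frac1{2^j-1}\qquad(j\ge1).$$
With $n^{1+\gamma}$ edges and $\gamma_{j+1}<\gamma<\gamma_j$, the best additive term is $\Theta(\epsilon^{1-j})$ [ABP18, TZ23]. So the multiplicative term takes over at distance $\Theta(\epsilon^{-j})$.

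**Definition 1.1.** A subgraph $H\subseteq G$ is an *$f$-VFT $(\alpha,\beta)$-spanner* if $H-F$ is an $(\alpha,\beta)$-spanner of $G-F$ for every set $F$ of at most $f$ vertices.

For $\beta=0$ and $\alpha=2k-1$, the size $O(f^{1-1/k}n^{1+1/k})$ is achievable, and is optimal under the girth conjecture [BDPW18, BP19]. For $\beta>0$, the general tool is *FT-sampling* [WY13, DK11, BCPS15, KP21]. It handles paths of length $L$ at a size overhead of roughly $\binom{L+f}{f}$. For near-additive spanners this is $f^{O(\epsilon^{-j})}$, which gives nothing once $f$ exceeds $n^{\Theta(\epsilon^j)}$.

Parter, Popova and Tzalik [PPT26] asked whether this overhead can be beaten. They beat it for $(O(k^\epsilon),O(k))$-spanners and $(k,k-1)$-spanners, and named the spanners of Tan and Zhang [TZ23] as an open target.

**Question 1.2.** How many edges does an $f$-VFT $(1+\epsilon,\beta)$-spanner need?

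We answer this question up to the constant in the exponent of the overhead. Constants hidden in $O(\cdot)$ may depend on the parameters that are called fixed.

**Theorem 1.3.** Fix $j\ge1$.

**(a)** For every $\gamma>\gamma_{j+1}$ there is $C>0$ with the following property. For fixed $\epsilon,\delta\in(0,1)$ there is a constant $\beta_1$ such that, for all $f\ge1$ and $\beta\ge\beta_1$, every $n$-vertex graph has an $f$-VFT $(1+\epsilon,\beta)$-spanner with
$$O\Big((1+f/\beta)^{C\epsilon^{-j}}\big(n^{1+\gamma}+fn^{1+\delta}\big)\Big)\ \text{edges.}$$

**(b)** For every sufficiently small fixed $\epsilon>0$ there is an integer $L=\Theta_j(\epsilon^{-j})$ with the following property. Given $n$, $f$ and $\beta\ge1$, let
$$N=\left\lfloor\min\left\{\Big(\frac{f}{25L\beta}\Big)^{L},\ \frac{n}{25L\beta}\right\}\right\rfloor .$$
In some $n$-vertex graph, every $f$-VFT $(1+\epsilon,\beta)$-spanner has at least $n\cdot N^{\gamma_j-o(1)}$ edges, where $o(1)$ refers to $N\to\infty$.

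A term $\Omega(fn)$ is unavoidable in (a), since no edge of an $(f+1)$-regular graph can be dropped. The two parts combine as follows.

**Corollary 1.4.** Fix $\gamma_{j+1}<\gamma<\gamma_j$ and $0<\eta<\min\{\gamma,\,1-\gamma/\gamma_j\}$. There are $c,C>0$ such that the following hold for every sufficiently small fixed $\epsilon$.

1. Let $n$ be large and $f\le n^\eta$. Let $\beta^*$ be the least $\beta$ for which all $n$-vertex graphs have $f$-VFT $(1+\epsilon,\beta)$-spanners with at most $n^{1+\gamma}$ edges. Then
$$f/n^{C\epsilon^j}\ \le\ \beta^*\ \le\ O(1)+f/n^{c\epsilon^j}.$$
2. Consider the exponents $x$ for which some constant $\beta$ allows size $O(f^xn^{1+\gamma})$ for all $f$ and $n$. Their infimum lies between $c\epsilon^{-j}$ and $C\epsilon^{-j}$.

Thus fault tolerance is free up to $f=n^{\Theta(\epsilon^j)}$, and beyond that point the additive term grows linearly in $f$. If $\beta$ may not grow, the question of [PPT26] has a negative answer in the near-additive regime. If $\beta$ may grow, the answer is positive for *every* spanner construction, by our main technical result.

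**Theorem 1.5 (Fault dilution).** Let $\alpha\ge1$, and suppose every graph with at most $n$ vertices has an $(\alpha,\beta)$-spanner with at most $s(n)$ edges. Let $k,L,\phi,f$ be positive integers with $\phi\le f$, and put
$$r=\lceil\alpha L+\beta\rceil,\qquad \Gamma=(L+\phi)^2\binom{L+\phi+1}{\phi}\log n .$$
Every $n$-vertex graph $G$ has a subgraph $H$ with
$$O\Big(k\,\Gamma\cdot\big(s(n)+Lfn+k^3Lr\phi\,n^{1+2/k}\big)+fn^{1+1/k}\Big)$$
edges such that, for every $F$ with $|F|\le f$ and all $u,v\notin F$,
$$\mathrm{dist}_{H-F}(u,v)\le\Big(\alpha+\frac{2\beta}{L}\Big)\mathrm{dist}_{G-F}(u,v)+2\beta+64k^3r\,\frac{|F|}{\phi}.$$
If the given spanners can be built in polynomial time, then $H$ can be built in randomized polynomial time.

The factor $\Gamma$ is the overhead of FT-sampling for $\phi$ faults. For $\phi=1$ it is only $O(L^3\log n)$. For example, Chechik and Lifshitz [CL26] give $(O(\log\kappa),O(\kappa))$-spanners with $O(n^{1+1/\kappa}+\kappa n)$ edges. Let $\kappa\le\log n$, and take $\phi=1$, $k=\lceil\log_2n\rceil$ and $L=\lceil\beta/\alpha\rceil$. We obtain $f$-VFT $(O(\log\kappa),O(\kappa f\log^3n))$-spanners with $\tilde O(n^{1+1/\kappa}+fn)$ edges.

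Our last result shows that the lower bound depends on $H$ being a subgraph. In a VFT *emulator* [BDN22], an edge may join any two vertices, and its weight adapts to the faults (see Section 6).

**Theorem 1.6.** For all $k\ge2$, $\epsilon\in(0,1)$ and $f\ge1$, every $n$-vertex graph has an $f$-VFT $(1+\epsilon,\beta)$-emulator with $\beta=\lceil24k/\epsilon\rceil^{k-1}$ and $O\big(\beta(f+\log n)\,n^{1+1/k}\big)$ edges.

Our spanner bounds do not imply those of [PPT26], where $\alpha$ is large and $\beta$ does not depend on $f$. We also do not determine the constant in the exponent, and our lower bound treats $\epsilon$ as fixed.

## 2 Technical Overview

### 2.1 The Classical Approach and Shared Faults

Cut a shortest path of $G-F$ into segments of length $L$. FT-sampling provides, for each segment, an induced subgraph that contains the segment and no fault. An ordinary spanner of that subgraph then serves the segment.

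Only the faults near a segment need to be avoided. Suppose each fault were near only $O(1)$ segments. Then all but $O(f/\phi)$ segments would see at most $\phi$ faults, and sampling for $\phi$ faults would serve them. The other segments could be routed through a multiplicative VFT spanner.

Vertex faults, however, can be shared. If $G$ consists of a long path and $f$ vertices adjacent to all of it, then every segment sees every fault.

### 2.2 Hubs and Exits

Call a vertex *heavy* if many terminals lie close to it. Suppose many heavy vertices are close to each other in $G$ but far apart in $G-F$. Then $F$ carries a large load in every short routing among the terminals.

We route repeatedly and remove overloaded vertices, which we call *hubs*. There are far fewer hubs than terminals, so we can recurse with the hubs as terminals. This gives each vertex one of $k$ *ranks*. Once higher ranks are removed, almost every heavy vertex on a replacement path sees at most $\phi$ faults.

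The replacement path may itself pass through many hubs. These cannot be separated from the faulty hubs by cheap sampling, and paying $\beta$ at each of them would ruin the multiplicative stretch. We use the following observation. At the *highest* level where a vertex $y$ is heavy, only a few surviving vertices of higher rank are directly reachable from $y$. At most $f$ faulty ones are reachable as well. We can therefore afford *exact* paths from $y$ to all these *exits*. Faulty hubs then contribute a factor $f$ to the size, and do not enter the base of the exponential.

### 2.3 The Lower Bound

We attach two trees of depth $L$ and branching $b$ to a hard instance of the fault-free problem. With $O(Lb)$ faults, the adversary can force a path through any chosen pair among $b^L$ vertices. Chaining $\Theta(\beta)$ such gadgets accumulates an error that $\beta$ cannot absorb. The budget allows $b\approx f/(L\beta)$, which is the ratio seen in the upper bound.

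**Comparison to Prior Work.** For *edge* faults, Braunschvig et al. [BCPS15] obtain additive error $O(f)$ by combining an additive spanner with a fault-tolerant multiplicative one. Bodwin and Wang [BW23] split a replacement path into few subpaths that each depend on few failed edges. These are the conceptual predecessors of dilution, and neither argument covers vertex faults. Purely additive VFT spanners were studied for one fault in [Par14], and with nearly quadratic size for any fixed $f$ in [BGPW17].

Hierarchies that remove overloaded vertices go back to Duan and Pettie [DP10]; see also [LS22]. Duan, Gu and Ren [DGR21] combined them with tree covers, and [HLRS26, Lon26] give related recent distance oracles. Removing congested vertices between rounds of routing also appears in [PW20]. Chains of fault-controlled selection gadgets appear in [BGPW17]. The stretch analysis of our emulator follows Thorup and Zwick [ThZ06].

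### 2.4 Organization of the Paper

Section 3 constructs the ranks, and Section 4 proves Theorem 1.5. Section 5 proves Theorem 1.3 and Corollary 1.4. Section 6, which is independent of the others, proves Theorem 1.6. We write $B_G(y,r)$ for the set of vertices within distance $r$ of $y$ in $G$, and $|P|$ for the length of a path $P$.

## 3 Hubs and Ranks

In Sections 3 and 4 we use the parameters of Theorem 1.5, and set
$$h=\big\lceil56k^2r\phi\,n^{2/k}\big\rceil .$$

**Fact 3.1 (Sparse covers [AP90]).** Given a graph with at most $n$ vertices and integers $k,\rho\ge1$, one can compute in polynomial time a family of rooted trees in the graph with the following properties. Every ball of radius $\rho$ is contained in the vertex set of some tree. Every tree has depth at most $2k\rho$. Every vertex lies in at most $2kn^{1/k}$ trees.

### 3.1 The Hub Lemma

**Lemma 3.2.** For every $U\subseteq V$, one can compute in polynomial time a set $Z\subseteq V$ with $|Z|\le|U|/(2n^{1/k})$ and the following property. Let $|F|\le f$, and let $Y\subseteq V\setminus(Z\cup F)$ satisfy:

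1. distinct vertices of $Y$ are at distance more than $14kr$ in $G-F$;
2. for each $y\in Y$, the set $A_y=U\cap B_{G-Z-F}(y,r)$ has at least $h$ vertices.

Then at most $2|F|/\phi$ vertices $y\in Y$ have more than $\phi$ faults in $B_{G-Z}(y,r)$.

*Proof.* Start with $Z=\emptyset$ and give every vertex load $0$. Let $\tau=hf/\phi$. Perform $2f$ rounds, each consisting of three steps.

- Apply Fact 3.1 to the current graph $G-Z$ with $\rho=3r$.
- For every tree $T$ and every $t\in U\cap V(T)$, add $1$ to the load of each vertex on the path in $T$ from $t$ to the root, including its endpoints.
- Add to $Z$ all vertices whose load is at least $\tau$.

A root path has at most $6kr+1\le7kr$ vertices. So a round adds total load at most $14k^2rn^{1/k}|U|$, and the final set satisfies
$$|Z|\le\frac{28fk^2rn^{1/k}|U|}{\tau}\le\frac{|U|}{2n^{1/k}} .$$

Now fix $F$ and $Y$. We may assume $F\ne\emptyset$. Call a round *quiet* if no vertex of $F$ joins $Z$ at its end. At least $f$ rounds are quiet. Each fault receives total load less than $\tau$ in quiet rounds, because it receives no load after joining $Z$. Hence some quiet round adds load less than
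$$|F|\tau/f=h|F|/\phi$$
to $F$. Fix this round. Its graph contains the final graph $G-Z$.

Say that $y\in Y$ is *cut off* if some tree of this round contains $A_y$, and in that tree the root path of every vertex of $A_y$ meets $F$. The sets $A_y$ are pairwise disjoint by condition 1. So each cut-off vertex accounts for at least $h$ separate units of load on $F$, and fewer than $|F|/\phi$ vertices are cut off.

We claim that the balls $B_{G-Z}(y,r)$ of the remaining vertices are pairwise disjoint. Suppose $y\neq y'$ are not cut off and $\mathrm{dist}_{G-Z}(y,y')\le2r$. Then $A_y\cup A_{y'}\subseteq B_{G-Z}(y,3r)$, so one tree of the round contains both sets. In this tree, some $t\in A_y$ and some $t'\in A_{y'}$ have root paths that avoid $F$. Going from $y$ through $t$, the root and $t'$ to $y'$ gives
$$\mathrm{dist}_{G-F}(y,y')\le r+6kr+6kr+r\le14kr,$$
contrary to condition 1.

Since these balls are disjoint, at most $|F|/\phi$ of them contain more than $\phi$ faults. Adding the cut-off vertices proves the lemma. ∎

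### 3.2 Ranks

Let $Z_0=V$, and let $Z_{i+1}$ be the set given by Lemma 3.2 for $U=Z_i$. Then $|Z_k|\le2^{-k}$, so $Z_k=\emptyset$. The sets $Z_i$ need not be nested. Define
$$\mathrm{rank}(v)=\max\{i: v\in Z_i\}\in\{0,\dots,k-1\}.$$
Let $G_i$ be the subgraph induced by the vertices of rank at most $i$. Note that $G_i\subseteq G-Z_{i+1}$. The ranks do not depend on the faults.

**Definition 3.3.** Fix $F$ with $|F|\le f$, and let $y\notin F$.

- $y$ is *$i$-heavy* if $\mathrm{rank}(y)\le i$ and $B_{G_i-F}(y,r)$ contains at least $h$ vertices of rank exactly $i$.
- $y$ is *$i$-bad* if it is $i$-heavy and $B_{G_i}(y,r)$ contains more than $\phi$ faults.
- $y$ is *bad* if it is $i$-bad for some $i$.

**Lemma 3.4 (Few bad vertices).** Let $P$ be a shortest path in $G-F$. The bad vertices of $P$ are covered by at most $2k|F|/\phi$ subpaths, each of length at most $14kr$.

*Proof.* Fix $i$ and scan $P$. Select the first $i$-bad vertex, skip the next $14kr$ vertices, and repeat. Since $P$ is a shortest path, the selected vertices are pairwise more than $14kr$ apart in $G-F$.

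Apply Lemma 3.2 to them, with $U=Z_i$ and $Z=Z_{i+1}$. As $G_i\subseteq G-Z_{i+1}$, each selected vertex satisfies condition 2 and has more than $\phi$ faults in its ball in $G-Z_{i+1}$. So at most $2|F|/\phi$ vertices are selected. Sum over the $k$ values of $i$. ∎

For $y\notin F$ and $i\ge\mathrm{rank}(y)-1$, let $X_i(y)$ be the set of vertices $x\ne y$ of rank greater than $i$ with the following property: some $y$–$x$ path in $G-F$ has length at most $L$, and all its internal vertices have rank at most $i$.

**Lemma 3.5 (Few surviving exits).** If $y$ is not $i'$-heavy for any $i'>i$, then $|X_i(y)|\le kh$.

*Proof.* Let $x\in X_i(y)$ have rank $i'>i$. Then $i'\ge\mathrm{rank}(y)$, so the whole path from $y$ to $x$ lies in $G_{i'}-F$. Its length is at most $L\le r$. Thus $x$ is a vertex of rank $i'$ in $B_{G_{i'}-F}(y,r)$. There are fewer than $h$ of these for each of the at most $k$ values of $i'$. ∎

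## 4 The Fault-Tolerant Spanner

We use two standard tools.

**Fact 4.1 ([BP19, BDR21]).** Every $n$-vertex graph has an $f$-VFT $(2k-1,0)$-spanner with $O(f^{1-1/k}n^{1+1/k})$ edges, computable in polynomial time.

**Lemma 4.2 (FT-sampling).** There is a family $\mathcal S$ of $O(\Gamma)$ subsets of $V$ with the following property. For all disjoint $A,B\subseteq V$ with $|A|\le L+1$ and $|B|\le\phi$, some $S\in\mathcal S$ contains $A$ and avoids $B$.

Appendix A recalls the proof of Lemma 4.2.

### 4.1 The Construction

Put $K=kh+f$. For $0\le i<k$ and $S\in\mathcal S$, let $G_{i,S}$ be the subgraph of $G_i$ induced by $S\cap V(G_i)$.

For $y\in V(G_{i,S})$, an *exit path* is a path of length at most $L$ from $y$ to a vertex $x$ of rank greater than $i$, all of whose vertices other than $x$ lie in $G_{i,S}$. We call such an $x$ an *$(i,S)$-exit* of $y$.

The spanner is $H=H_1\cup H_2\cup H_3\cup H_4$, with the following parts.

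1. $H_1$ is the multiplicative spanner of Fact 4.1.
2. If a vertex $y$ has at most $K$ neighbors of rank at least $\mathrm{rank}(y)$, then $H_2$ contains the edges from $y$ to all these neighbors.
3. $H_3$ contains an $(\alpha,\beta)$-spanner of every graph $G_{i,S}$.
4. For all $i$, $S$ and $y\in V(G_{i,S})$: if $y$ has at most $K$ $(i,S)$-exits, then $H_4$ contains a shortest exit path from $y$ to each of them.

**Size Analysis.** The four parts have $O(fn^{1+1/k})$, $nK$, $k|\mathcal S|s(n)$ and $k|\mathcal S|nKL$ edges at most, respectively. Since $K=O(f+k^3r\phi n^{2/k})$, this is the bound in Theorem 1.5.

The running time is polynomial in $n$ and the parameters, including $\Gamma$. If $\Gamma\ge n$, we may output $G$ itself. So the time is polynomial in $n$.

### 4.2 Stretch Analysis

Fix $F$ with $|F|\le f$. The main step shows that a short path without bad vertices pays the additive term at most twice, however many hubs it visits.

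**Lemma 4.3.** Let $R$ be a path in $G-F$ of length at most $L$ that contains no bad vertex. Its endpoints are at distance at most $\alpha|R|+2\beta$ in $H-F$.

*Proof.* Consider a vertex $y\in V(R)$ that is $i$-heavy for some $i$, and let $i(y)$ be the largest such $i$. Let $C(y)$ be the maximal subpath of $R$ that contains $y$ and lies in $G_{i(y)}$. The *piece* $J(y)$ is the subpath of $R$ formed by the edges with an endpoint in $C(y)$. Each end of $J(y)$ either has rank greater than $i(y)$ or is an endpoint of $R$.

*The pieces are laminar.* Suppose $J(y)$ and $J(y')$ share an edge, and $i(y)\le i(y')$. Then some vertex of $C(y)$ is equal or adjacent on $R$ to a vertex of $C(y')$. All of $C(y)$ lies in $G_{i(y')}$, so $C(y)\subseteq C(y')$ by maximality. Hence $J(y)\subseteq J(y')$. It follows that the maximal pieces are edge-disjoint.

*Edges outside the pieces.* Let $yy'$ be an edge of $R$ in no piece, with $\mathrm{rank}(y)\le\mathrm{rank}(y')$. Then $y$ is not $i$-heavy for any $i$. By Lemma 3.5 with $i=\mathrm{rank}(y)-1$, it has at most $kh$ surviving neighbors of rank at least $\mathrm{rank}(y)$. Counting faults, it has at most $K$ such neighbors. So $yy'\in H_2$.

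*A maximal piece.* Let $J(y)$ be a maximal piece, and let $i=i(y)$. Since $y$ is $i$-heavy and not bad, the set $F_y=F\cap B_{G_i}(y,r)$ has at most $\phi$ vertices. Choose $S\in\mathcal S$ that contains $V(R)$ and avoids $F_y$. Then
$$B_{G_{i,S}}(y,r)\cap F=\emptyset.\tag{1}$$

By (1), every $(i,S)$-exit of $y$ either is a fault or belongs to $X_i(y)$. By Lemma 3.5 and the maximality of $i(y)$, there are at most $kh+f=K$ exits. So $H_4$ contains a shortest exit path to each of them.

Let $x\ne y$ be an end of $J(y)$, and let $d$ be the distance from $y$ to $x$ along $R$. There are two cases.

- **$\mathrm{rank}(x)>i$.** The part of $R$ from $y$ to $x$ is an exit path. So $H_4$ contains an exit path from $y$ to $x$ of length at most $d$. It avoids $F$, by (1) and because $x\notin F$.
- **$\mathrm{rank}(x)\le i$.** Then $x$ is an endpoint of $R$, and the part of $R$ from $y$ to $x$ lies in $G_{i,S}$. So $H_3$ contains a $y$–$x$ path inside $G_{i,S}$ of length at most $\alpha d+\beta\le r$. It avoids $F$ by (1).

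The maximal pieces are edge-disjoint, so the second case occurs at most once for each endpoint of $R$. Concatenating these paths and the edges outside the pieces gives a walk in $H-F$ of length at most $\alpha|R|+2\beta$. ∎

*Proof of Theorem 1.5.* Let $P$ be a shortest $u$–$v$ path in $G-F$, of length $d$. Cut it into $\lceil d/L\rceil$ segments of length at most $L$.

Each subpath in Lemma 3.4 meets segments of total length at most $14kr+2L\le16kr$. So the segments containing a bad vertex have total length at most $32k^2r|F|/\phi$. Replace each of their edges by a path of length at most $2k-1$ in $H_1-F$. Apply Lemma 4.3 to the other segments. This gives
$$\mathrm{dist}_{H-F}(u,v)\le\alpha d+2\beta\Big(\frac dL+1\Big)+64k^3r\,\frac{|F|}{\phi}.\qquad∎$$

## 5 The Near-Additive Trade-off

We use the known fault-free bounds.

**Fact 5.1 ([TZ23] for $j\ge2$; [BKMP10] for $j=1$).** For $j\ge1$ and $\gamma>\gamma_{j+1}$ there is $A>0$ such that, for every fixed $\epsilon\in(0,1)$, every $n$-vertex graph has a $(1+\epsilon,A\epsilon^{1-j})$-spanner with $O(n^{1+\gamma})$ edges.

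**Fact 5.2 ([ABP18] for $j\ge2$).** For $j\ge1$ there is $a_j>0$ such that the following holds for every sufficiently small fixed $\epsilon>0$. For every $N$, there is an $N$-vertex graph in which each $(1+\epsilon,a_j\epsilon^{1-j})$-spanner has at least $N^{1+\gamma_j-o(1)}$ edges.

For $j=1$, Fact 5.2 holds with $a_1=1$, using a balanced complete bipartite graph. We always take $\epsilon$ small enough that $a_j\epsilon^{1-j}\ge1$.

### 5.1 The Upper Bound

*Proof of Theorem 1.3(a).* Choose $\gamma'$ with $\gamma_{j+1}<\gamma'<\gamma$. Fact 5.1 gives $(1+\epsilon/2,\beta_0)$-spanners with $s(n)=O(n^{1+\gamma'})$ and $\beta_0=O_{j,\gamma}(\epsilon^{1-j})$. Apply Theorem 1.5 to them with
$$L=\lceil4\beta_0/\epsilon\rceil=O_{j,\gamma}(\epsilon^{-j}),\qquad k=\lceil\max\{2/\gamma',1/\delta\}\rceil .$$
Let $\beta_1=128k^3r$, which is a constant. For $\beta\ge\beta_1$, take $\phi=\lceil\beta_1f/\beta\rceil$, so that $\phi\le f$.

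The multiplicative stretch is at most $1+\epsilon$. The additive term is at most $2\beta_0+\beta/2\le\beta$. Since $L$ is constant, $\Gamma=O(\phi^{L+3}\log n)$. The size is therefore
$$O\big(\phi^{L+4}(n^{1+\gamma'}+fn)\log n+fn^{1+\delta}\big).$$
As $\phi=O(1+f/\beta)$, the claim follows. ∎

### 5.2 The Lower Bound

The next lemma turns any fault-free lower bound into a fault-tolerant one with a much larger additive term.

**Lemma 5.3.** Let $0<\epsilon_0\le1$, $\beta_0\ge1$ and $L=\lceil\beta_0/\epsilon_0\rceil$. Let $G_0$ be an $N$-vertex graph with no $(1+\epsilon_0,\beta_0)$-spanner of at most $m$ edges. Let $Q\ge1$ and $b\ge2$ be integers with $b^L\ge N$. Then there is a graph $G$ with at most $5QLN$ vertices in which every $2QLb$-VFT $(1+\epsilon_0/50,\ Q\beta_0/4)$-spanner has more than $Qm/2$ edges.

*Proof.* Take a rooted tree with $N$ leaves, all at depth $L$, in which each node has at most $b$ children. Join its leaves to distinct vertices of $G_0$ by disjoint paths of length $L$. This adds at most $2LN$ vertices.

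A *gadget* is a copy of $G_0$ with two such trees attached. Their roots are called the *source* and the *sink*. Form $G$ from $Q$ gadgets by identifying the sink of each gadget with the source of the next. Let $u$ be the first source and $v$ the last sink.

Let $H\subseteq G$ have at most $Qm/2$ edges. Call a gadget *deficient* if $H$ keeps at most $m$ edges of its copy of $G_0$. At least $Q/2$ gadgets are deficient.

In a deficient gadget, the kept subgraph $H_0$ is not a $(1+\epsilon_0,\beta_0)$-spanner of $G_0$. Hence there are $x,y$ with
$$d:=\mathrm{dist}_{G_0}(x,y)\le L\qquad\text{and}\qquad\mathrm{dist}_{H_0}(x,y)>d+\beta_0 .$$
Otherwise, cutting shortest paths into parts of length at most $L$ would bound the error at every distance $D$ by $\beta_0(D/L+1)\le\epsilon_0D+\beta_0$. In a gadget that is not deficient, choose any $x=y$ and put $d=0$.

In each gadget, consider the tree path from the source to the leaf joined to $x$. Fail all children of its nodes that are not themselves on this path. Do the same for the sink and $y$. The resulting set $F$ has at most $2QLb$ vertices.

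In $G-F$, a path that crosses a gadget must go from the source to $x$, then from $x$ to $y$, and then from $y$ to the sink. The first and last parts have length $2L$ each. If the middle part leaves $G_0$, it traverses two of the joining paths, so its length is at least $2L\ge d+\beta_0$. Thus crossing a deficient gadget in $H-F$ costs at least $4L+d+\beta_0$. Crossing any other gadget costs at least $4L$.

Let $D$ be the sum of $4L+d$ over all gadgets. Then
$$\mathrm{dist}_{G-F}(u,v)\le D\le5QL\qquad\text{and}\qquad\mathrm{dist}_{H-F}(u,v)\ge D+Q\beta_0/2 .$$
Since $L\le2\beta_0/\epsilon_0$, the spanner guarantee would allow an excess over $D$ of at most
$$\frac{\epsilon_0D}{50}+\frac{Q\beta_0}{4}\le\Big(\frac15+\frac14\Big)Q\beta_0<\frac{Q\beta_0}{2}.$$
So $H$ is not such a spanner. ∎

*Proof of Theorem 1.3(b).* Put $\epsilon_0=50\epsilon$, $\beta_0=a_j\epsilon_0^{1-j}\ge1$ and $L=\lceil\beta_0/\epsilon_0\rceil=\Theta_j(\epsilon^{-j})$. Assume $N\ge2$. Let $G_0$ be the $N$-vertex graph of Fact 5.2 for $\epsilon_0$, so that we may take $m=N^{1+\gamma_j-o(1)}$.

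Let $Q=\lceil4\beta\rceil\le5\beta$ and $b=\lfloor f/(2QL)\rfloor$. Since $N\ge2$, we have $f>25L\beta$. Hence $b\ge2$ and $b\ge f/(25L\beta)$. It follows that
$$b^L\ge N,\qquad 2QLb\le f,\qquad Q\beta_0/4\ge\beta,\qquad 5QLN\le n .$$
Take $\lfloor n/(5QLN)\rfloor\ge n/(10QLN)$ disjoint copies of the graph of Lemma 5.3, and pad with isolated vertices. An $f$-VFT $(1+\epsilon,\beta)$-spanner keeps more than $Qm/2$ edges in each copy. In total it keeps at least $nm/(20LN)=n\cdot N^{\gamma_j-o(1)}$ edges. ∎

### 5.3 Proof of Corollary 1.4

*Upper bounds.* Choose $\gamma'$ with $\max\{\gamma_{j+1},\eta\}<\gamma'<\gamma$. Apply Theorem 1.3(a) with $\gamma'$ and $\delta=\gamma'-\eta$, and let $C'$ be its constant.

For item 1, take $\beta=\beta_1+f/n^{c\epsilon^j}$ with $c\le(\gamma-\gamma')/(2C')$. For $f\le n^\eta$, the size is $O(n^{1+(\gamma+\gamma')/2})$. This is at most $n^{1+\gamma}$ for large $n$.

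For item 2, take $\beta=\beta_1$. The size is $O(f^{C'\epsilon^{-j}+1}n^{1+\gamma})$.

*Lower bounds.* Let $L$ be as in Theorem 1.3(b).

For item 1, put $\beta=f/n^{2/L}$. If $\beta<1$, then Fact 5.2 already gives $\beta^*\ge1>\beta$. Otherwise $N=\Omega(n/\beta)=\Omega(n^{1-\eta})$, so the required size is at least $n^{1+(1-\eta)\gamma_j-o(1)}$. This exceeds $n^{1+\gamma}$ by the choice of $\eta$. In both cases $\beta^*\ge f/n^{2/L}$.

For item 2, let $\beta\ge1$ be constant and take $f=\lceil n^{2/L}\rceil$. Then $N=\Theta(n)$, and the required size is $n^{1+\gamma_j-o(1)}$. Hence $x\ge(\gamma_j-\gamma)L/2$.

Since $L=\Theta_j(\epsilon^{-j})$, both items follow. ∎

## 6 Near-Additive VFT Emulators

An emulator is any graph $H$ on $V$. For a fault set $F$, let $H^F$ be $H-F$ with each edge $xy$ given weight $\mathrm{dist}_{G-F}(x,y)$. Following [BDN22], $H$ is an *$f$-VFT $(\alpha,\beta)$-emulator* if
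$$\mathrm{dist}_{H^F}(u,v)\le\alpha\,\mathrm{dist}_{G-F}(u,v)+\beta$$
whenever $|F|\le f$ and $u,v\notin F$. Distances in $H^F$ are never smaller than those in $G-F$.

**The Construction.** Let $\ell=\lceil24k/\epsilon\rceil$ and $M=\lceil C_0n^{1/k}(f+\log n)\rceil$, for a large absolute constant $C_0$. Let $U_0=V$ and $U_k=\emptyset$. For $1\le i\le k-1$, let $U_i$ contain each vertex of $U_{i-1}$ independently with probability $n^{-1/k}$.

For each $y\in V$ and $0\le i<k$, greedily collect paths of $G$ from $y$ to $U_i\setminus\{y\}$. The paths must have length at most $2\ell^i$ and be pairwise disjoint apart from $y$. Stop when $M$ paths have been found or no further path exists. In the first case, call $y$ *$i$-rich*. Join $y$ in $H$ to every other vertex on the collected paths.

**Size Analysis.** We have $|E(H)|\le nM\sum_{i<k}2\ell^i=O(\ell^{k-1}nM)$, as required.

The paths at level $i$ are fixed before $U_{i+1}$ is sampled. By Chernoff bounds, both of the following hold with high probability. For $i<k-1$, every $i$-rich vertex has at least $f+1$ collected paths that end in $U_{i+1}$. Also $|U_{k-1}|<M$, so no vertex is $(k-1)$-rich. Fix such an outcome.

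**Stretch Analysis.** Fix $F$ with $|F|\le f$. Write $d$ for distances in $G-F$ and $d_H$ for distances in $H^F$.

**Claim 6.1.** Let $c\notin F$ and $c'\in U_i\setminus F$ satisfy $d(c,c')\le2\ell^i$. Then $d_H(c,c')=d(c,c')$, or $d_H(c,U_{i+1}\setminus F)\le4\ell^i$.

*Proof.* Walk from $c$ along a shortest path to $c'$ in $G-F$. Let $w\ne c'$ be the current vertex.

If $w$ is not $i$-rich, its collection of paths is maximal. So the rest of our path meets a collected path of $w$ at some $w'\neq w$. The emulator edge $ww'$ takes us to $w'$ with no error, and we continue from there.

If $w$ is $i$-rich, then one of its $f+1$ paths to $U_{i+1}$ avoids $F$. The emulator edge to the end of that path has weight at most $2\ell^i$. We reached $w$ at cost at most $2\ell^i$, so the second alternative holds. ∎

**Claim 6.2.** Let $0\le i<k$ and $d(u,v)\le\ell^i$. Then
$$d_H(u,v)\le d(u,v)+24i\ell^{i-1}\qquad\text{or}\qquad d_H(u,U_{i+1}\setminus F)\le6\ell^i .$$

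*Proof.* The case $i=0$ follows from Claim 6.1. For $i\ge1$, cut a shortest $u$–$v$ path in $G-F$ into at most $\ell$ parts of length at most $\ell^{i-1}$. Say that a part *fails* if the $d_H$-distance between its ends exceeds its length by more than $24(i-1)\ell^{i-2}$. The parts that do not fail have total error at most $24(i-1)\ell^{i-1}$. So we are done if no part fails.

Otherwise, let $a$ be the first vertex of the first failing part, and $b$ the last vertex of the last failing part. Apply the induction hypothesis to these parts, starting from $a$ and from $b$. It gives $c,c'\in U_i\setminus F$ with $d_H(a,c)\le6\ell^{i-1}$ and $d_H(b,c')\le6\ell^{i-1}$. Then
$$d(c,c')\le d(a,b)+12\ell^{i-1}\le2\ell^i,$$
so Claim 6.1 applies.

If $d_H(c,c')=d(c,c')$, the route $u,a,c,c',b,v$ has error at most $24(i-1)\ell^{i-1}+24\ell^{i-1}=24i\ell^{i-1}$. In the other case, since $\ell\ge24k$,
$$d_H(u,U_{i+1}\setminus F)\le\ell^i+24(i-1)\ell^{i-1}+6\ell^{i-1}+4\ell^i\le6\ell^i .\qquad∎$$

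*Proof of Theorem 1.6.* Since $U_k=\emptyset$, Claim 6.2 shows that pairs at distance at most $\ell^{k-1}$ have error at most $24k\ell^{k-2}\le\epsilon\ell^{k-1}$. Cutting any shortest path into parts of length at most $\ell^{k-1}$ gives $d_H(u,v)\le(1+\epsilon)d(u,v)+\ell^{k-1}$. ∎

## Appendix A. Proof of Lemma 4.2

This is the standard argument of [WY13, DK11]. Let $a=L+1$ and $p=a/(a+\phi)$. Form a random set $S$ by including each vertex independently with probability $p$.

For fixed $A$ and $B$, the set $S$ contains $A$ and avoids $B$ with probability at least $q=p^a(1-p)^\phi$. The binomial distribution with $a+\phi$ trials and success probability $p$ has its mode at $a$. Therefore
$$\binom{a+\phi}{\phi}\,q\ge\frac1{a+\phi+1}.$$

There are at most $(n+1)^{a+\phi}$ pairs $(A,B)$. By a union bound, $\lceil2(a+\phi)\ln(n+1)/q\rceil=O(\Gamma)$ independent samples serve all of them with high probability. ∎
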